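\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of large deviations for invariant measures of SPDEs with two reflecting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T.~Zhang's large deviation principle for the invariant measures of a stochastic heat equation with two reflecting walls and multiplicative space-time white noise. It rests on one deterministic stability estimate, obtained from the maximum principle. Together with the Bou\'e--Dupuis formula, this estimate determines the logarithmic Laplace integrals of the invariant measures up to an error of order $\eps$. No large deviation principle for paths, exponential tightness or regularity of the reflecting measures is needed.
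\end{abstract}

\section{Introduction}

We study a stochastic partial differential equation (SPDE) confined between two walls:
\begin{equation}\label{spde}
\begin{gathered}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}-\alpha u+f(x,u)+\eps\,\sigma(x,u)\dot W+\eta-\xi,\\
K_1(x)\le u(x,t)\le K_2(x),\qquad (x,t)\in[0,1]\times\RR_+,
\end{gathered}
\end{equation}
with Neumann boundary conditions and a space-time white noise $\dot W$. The random measure $\eta$ pushes the solution up when it touches $K_1$, and $\xi$ pushes it down when it touches $K_2$.

\medskip
Equations with one wall were solved by Nualart and Pardoux \cite{NP}, Donati-Martin and Pardoux \cite{DP}, and Xu and Zhang \cite{XZ}. For two walls, well-posedness is due to Otobe \cite{O} and to Zhang and Yang \cite{ZY}, and invariant measures were studied in \cite{YZ}. Zhang \cite{Z} proved that the invariant measures $\mu_\eps$ of \eqref{spde} satisfy a large deviation principle (LDP), with the quasipotential as rate function. His proof adapts the method of Sowers \cite{S} and of Cerrai and R\"ockner \cite{CR}. It uses $L^2$ bounds for the reflecting measures of the skeleton equation, trajectories with an infinite past, exponential tightness, and a uniform LDP on path space.

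\medskip
The passage from paths to invariant measures has since been shortened in other settings. Puhalskii \cite{P} gives a general criterion based on a path LDP and exponential tightness. The papers \cite{GLSZ,LTZ} prove an LDP for stationary solutions on an infinite time interval and then apply the contraction principle. Closest to our argument are two recent works that avoid exponential tightness. Wang and Yang \cite{WY} combine an LDP that is uniform over all initial data with contraction of controlled trajectories. Bai, Feng and Zhao \cite{BFZ} combine a uniform LDP on bounded sets with stationary tail bounds and an endpoint estimate for long controlled paths. Both allow unbounded state spaces, and both take a finite-time LDP as an input.

\medskip
Our aim is to prove Zhang's theorem, under its original hypotheses, with no intermediate LDP. The proof has a single estimate, Proposition \ref{stab}: two reflected solutions with the same control approach each other exponentially fast, up to the size of the noise, and the constants depend on the control only through its cost. The reflecting measures have a favourable sign in this comparison, so they never have to be estimated. Inserting the estimate in the Bou\'e--Dupuis formula gives, for Lipschitz $\phi$,
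\[
-\eps^2\log\int e^{-\phi/\eps^2}\,d\mu_\eps=\inf(J+\phi)+O(\eps),
\]
where $J$ is the quasipotential. The same estimate gives the compactness of the level sets of $J$.

Several ingredients are borrowed. Sup-norm comparison for obstacle problems goes back to \cite{NP,O}; exponential weights and comparison principles are used for long-time questions with one wall in \cite{K,SZZ}. The variational formula is from \cite{BD,BDM}. Comparing a controlled SPDE with the skeleton equation that has the same random control, uniformly in the initial value, is the method of Salins \cite{Sa}, and it also appears in \cite{BFZ}. The cut-off in Lemma \ref{time} is that of Sowers \cite{S}, also used in \cite{Z}; we apply it on a finite interval chosen by the pigeonhole principle. Apart from textbook stochastic calculus, we quote only well-posedness (Theorems \ref{wp} and \ref{obst}) and the variational formula (Theorem \ref{bd}).

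\medskip
Section 2 describes the setting. Section 3 contains the stability estimate, and Section 4 treats the rate functional. The results are stated in Section 5. The Laplace integrals are computed in Section 6, and the two large deviation bounds are read off in Section 7. An appendix, which is not part of the large deviation argument, checks well-posedness for Neumann boundary conditions.

\section{Reflected SPDEs}

The following hypotheses are those of \cite{Z}. They are in force throughout.
\begin{itemize}
\item[(H1)] $K_1,K_2\in C([0,1])$ and $K_1<0<K_2$.
\item[(H2)] $K_1'',K_2''\in L^2([0,1])$.
\item[(F1)] $f,\sigma:[0,1]\times\RR\to\RR$ are bounded, measurable, and Lipschitz in the second variable, uniformly in the first.
\item[(F2)] $\sigma$ is continuous and $|\sigma|\ge m>0$.
\item[(H)] $f(x,0)=0$ and $|f(x,a)-f(x,b)|\le c|a-b|$, where $0\le c<\alpha$.
\end{itemize}
Condition (H2) plays no role in our arguments, and (F2) is used only in Lemma \ref{time}. Put
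\[
\lambda=\frac{\alpha-c}{2},\qquad Q_T=[0,1]\times[0,T],\qquad E=\{z\in C([0,1]):K_1\le z\le K_2\}.
\]
With the supremum norm $\|\cdot\|$, the set $E$ is a bounded complete metric space. We abbreviate $f(x,u(x,t))$ to $f(u)$, and likewise for $\sigma$. For $p\in C(Q_T)$, $t\le T$ and $h\in L^2(Q_T)$, set
\[
\|p\|_t=\sup_{s\le t}\|p(s)\|,\qquad [p]_t=\sup_{s\le t}e^{-\lambda(t-s)}\|p(s)\|,\qquad I(h)=\frac12\int_{Q_T}h^2\,dx\,ds.
\]
We call $I(h)$ the cost of $h$. Constants denoted by $C$ depend only on $\alpha,c,f,\sigma,K_1,K_2$. In particular they never depend on $T$.

Let $L=\partial_t-\partial_x^2+\alpha$. For $w\in C(Q_T)$ and a finite signed measure $\nu$, the equation $Lw=\nu$ means that
\begin{equation}\label{weak}
\big(w(t)-w(0),\varphi\big)+\int_0^t\big(w(s),\alpha\varphi-\varphi''\big)\,ds=\int_{Q_t}\varphi(x)\,\nu(dx,ds)
\end{equation}
for all $t\le T$ and all smooth $\varphi$ with $\varphi'(0)=\varphi'(1)=0$. Here $(\cdot,\cdot)$ is the inner product of $L^2([0,1])$.

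The Green function of $L$ is $G_t(x,y)=\sum_{k\ge0}e^{-\alpha_kt}e_k(x)e_k(y)$ for $t>0$, and $G_t=0$ for $t\le0$, where $\alpha_k=\alpha+\pi^2k^2$, $e_0=1$ and $e_k(x)=\sqrt2\cos\pi kx$. Parseval's identity gives the standard bounds
\begin{gather}
\int_0^\infty\!\!\int_0^1e^{2\lambda t}G_t(x,y)^2\,dy\,dt\le\sum_{k\geq 0}\frac1{\alpha_k-\lambda}<\infty,\label{ker1}\\
\int_\RR\int_0^1|G_{t-s}(x,y)-G_{t'-s}(x',y)|^2\,dy\,ds\le C\big(|x-x'|+|t-t'|^{1/2}\big).\label{ker2}
\end{gather}
For $g\in L^2(Q_T)$ let $Gg(x,t)=\int_0^t\!\int_0^1G_{t-s}(x,y)g(y,s)\,dy\,ds$. Then $L(Gg)=g$ and $Gg(0)=0$. By \eqref{ker1}, \eqref{ker2} and the Arzel\`a--Ascoli theorem,
\begin{equation}\label{G}
\|Gg\|_T\le C\|g\|_{L^2(Q_T)},\qquad\text{and}\qquad G:L^2(Q_T)\to C(Q_T)\ \text{ is compact.}
\end{equation}

For a continuous adapted random field $u$, let
\[
Z_u(x,t)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\,\sigma(y,u(y,s))\,W(dy,ds).
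\]
Since $\sigma$ is bounded, Burkholder's inequality with \eqref{ker1} and \eqref{ker2} bounds all moments of $Z_u$ and of its increments, uniformly in time and in $u$. By Kolmogorov's criterion, $Z_u$ is continuous and the expected supremum of $\|Z_u(t)\|$ over any time interval of length at most one is bounded by $C$. Summing over unit intervals, counted backwards from $T$, we get
\begin{equation}\label{noise}
\EE\,[Z_u]_T\le C\sum_{j\ge0}e^{-\lambda j}\le C.
\end{equation}

\begin{definition}
\emph{Reflecting measures} for $u\in C([0,T];E)$ are finite positive measures $\eta,\xi$ on $Q_T$, carried by $\{u=K_1\}$ and $\{u=K_2\}$ respectively. A continuous adapted $E$-valued process $u$ solves \eqref{spde} if, almost surely and on every $Q_T$,
\[
L(u-\eps Z_u)=f(u)+\eta-\xi
\]
with adapted reflecting measures $\eta,\xi$ for $u$.
\end{definition}
This is the usual weak formulation, because $Z_u$ is the weak solution of $LZ_u=\sigma(u)\dot W$; see \cite{W}.

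\begin{theorem}[\cite{XZ,ZY}; see also the appendix]\label{wp}
For $z\in E$ and $\eps>0$, equation \eqref{spde} has a pathwise unique solution $u_\eps^z$ starting at $z$. It is a measurable functional of the Brownian sheet $W$, and these solutions form a Markov family on $E$.
\end{theorem}

\section{Deterministic obstacle problems}

We first recall the existence theorem for the linear problem.

\begin{theorem}[\cite{O,ZY}; see also the appendix]\label{obst}
Let $v\in C(Q_T)$ with $v(0)\in E$. There is a unique $u=\Gamma v\in C([0,T];E)$ such that $u(0)=v(0)$ and $L(u-v)=\eta-\xi$ for some reflecting measures $\eta,\xi$ for $u$. Moreover $\|\Gamma v-\Gamma\hat v\|_t\le2\|v-\hat v\|_t$ for $t\le T$.
\end{theorem}

The next definition covers both the skeleton equation and the sample paths of the controlled SPDE.

\begin{definition}
Let $z\in E$, $h\in L^2(Q_T)$ and $p\in C(Q_T)$ with $p(0)=0$. We say that $u\in C([0,T];E)$ \emph{solves $(z,h,p)$} if $u(0)=z$ and
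\[
L(u-p)=f(u)+\sigma(u)h+\eta-\xi
\]
for some reflecting measures $\eta,\xi$ for $u$.
\end{definition}
A change of control can be absorbed in $p$: for every $k\in L^2(Q_T)$,
\begin{equation}\label{swap}
\text{if $u$ solves $(z,h,0)$, then $u$ solves }\big(z,\,k,\,G[\sigma(u)(h-k)]\big).
\end{equation}
We need the classical maximum principle in the following weak form.

\begin{lemma}\label{max}
Let $w\in C(Q_T)$ with $w(0)\le0$. Suppose that $Lw$ is a finite signed measure and that $Lw\le\alpha w$, as measures, on the set $\{w>0\}$. Then $w\le0$.
\end{lemma}

\begin{proof}
Extend $w$ to an even $2$-periodic function of $x$. If $\psi$ is smooth and $2$-periodic, then $\psi(x)+\psi(-x)$ is a test function in \eqref{weak}. Hence the distribution $(\partial_t-\partial_x^2)w$ on $\RR\times(0,T)$ is nonpositive on $\{w>0\}$.

Fix $\delta\in(0,T)$. Let $\bar w(x,t)$ be the average of $w(x+y,t+s)$ against a smooth probability density in $(y,s)$. Choose its support in $\{0<s<\delta\}$, so close to the origin that the averaged values differ from $w(x,t)$ by less than $\delta$. Then $\bar w$ is smooth on $\RR\times[0,T-\delta]$, $|\bar w-w|<\delta$, and $(\partial_t-\partial_x^2)\bar w\le0$ wherever $\bar w>2\delta$. If the maximum of $\bar w-\delta t$ exceeded $2\delta$, it would be attained at a point with $t>0$, where $(\partial_t-\partial_x^2)\bar w\ge\delta$. This is impossible. Thus $w\le(3+T)\delta$ on $Q_{T-\delta}$, and we let $\delta\to0$.
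\end{proof}

\begin{prop}\label{stab}
If $u$ solves $(z,h,p)$ and $\hat u$ solves $(\hat z,h,0)$, then for $t\le T$
\begin{equation}\label{key}
\|u(t)-\hat u(t)\|\le Ce^{CI(h)}\Big(e^{-\lambda t}\|z-\hat z\|+[p]_t\Big).
\end{equation}
\end{prop}

\begin{proof}
Put $q=p+G[(\sigma(u)-\sigma(\hat u))h]$, so that
\[
L(u-\hat u-q)=f(u)-f(\hat u)+\eta-\xi-\hat\eta+\hat\xi.
\]
Fix $t$, and define
\[
M=\sup_{s\le t}e^{\lambda s}\|q(s)\|,\qquad A=\|z-\hat z\|+\frac\alpha\lambda M,\qquad w=u-\hat u-q-Ae^{-\lambda s}\quad\text{on }Q_t,
\]
where $s$ is the time variable. Then $w(0)\le0$. On $\{w>0\}$ we have $u>\hat u$, because $A\ge M$. There $u>K_1$ and $\hat u<K_2$, so $\eta$ and $\hat\xi$ vanish. By (H) and the identity $\alpha-\lambda=c+\lambda$, on this set
\[
Lw\le c\,(w+q+Ae^{-\lambda s})-(\alpha-\lambda)Ae^{-\lambda s}\le cw+(cM-\lambda A)e^{-\lambda s}\le\alpha w .
\]
Lemma \ref{max} gives $w\le0$. The same argument applies with $\hat u-u$ and $-q$ in place of $u-\hat u$ and $q$. Therefore
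\[
D(t):=e^{\lambda t}\|u(t)-\hat u(t)\|\le A+M\le\|z-\hat z\|+CM .
\]
Since $\sigma$ is Lipschitz, the Cauchy--Schwarz inequality and \eqref{ker1} give
\[
M\le e^{\lambda t}[p]_t+C\Big(\int_0^tD(s)^2\|h(s)\|_{L^2}^2\,ds\Big)^{1/2}.
\]
Hence
\[
D(t)^2\le C\big(\|z-\hat z\|+e^{\lambda t}[p]_t\big)^2+C\int_0^tD(s)^2\|h(s)\|^2_{L^2}\,ds .
\]
The first term on the right is nondecreasing in $t$, so Gronwall's lemma yields \eqref{key}.
\end{proof}

\section{The skeleton equation and the rate functional}

For $h\in L^2(Q_T)$, let $u^h$ be the solution of $(0,h,0)$. This is the skeleton equation started at $0$. Uniqueness follows from \eqref{key}. For existence, iterate $u_{n+1}=\Gamma G[f(u_n)+\sigma(u_n)h]$. By Theorem \ref{obst} and \eqref{G},
\[
\|u_{n+1}-u_n\|_t^2\le C\int_0^t\big(1+\|h(s)\|_{L^2}^2\big)\|u_n-u_{n-1}\|_s^2\,ds,
\]
so the iterates converge uniformly to a solution.

The rate functional of \cite{Z} is the quasipotential
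\begin{equation}\label{J}
J(z)=\inf\{I(h):\ T>0,\ h\in L^2(Q_T),\ u^h(T)=z\},\qquad z\in E,
\end{equation}
with $\inf\emptyset=\infty$. Denote the set reachable in time $T$ at cost $r$ by
\[
R_T(r)=\{u^h(T):h\in L^2(Q_T),\ I(h)\le r\}.
\]
It increases with $T$: since $f(x,0)=0$, a path can wait at $0$ at no cost.

\begin{lemma}\label{comp}
Each $R_T(r)$ is compact.
\end{lemma}

\begin{proof}
Let $I(h_n)\le r$. Along a subsequence, $h_n$ converges weakly to some $h$ with $I(h)\le r$. By \eqref{swap}, $u^h$ solves $(0,h_n,p_n)$ with $p_n=G[\sigma(u^h)(h-h_n)]$. Since $G$ is compact, $\|p_n\|_T\to0$. Now \eqref{key} gives $u^{h_n}(T)\to u^h(T)$.
\end{proof}

\begin{lemma}\label{time}
For all $r,\delta>0$ there is $T$ such that $R_S(r)\subset R_T(r+\delta)$ for every $S>0$.
\end{lemma}

\begin{proof}
Take $T=n^2$ with $n$ a large integer. We may assume $S>T$. Let $u=u^h$ on $[0,S]$, with $I(h)\le r$. Divide $[S-T,S]$ into $n$ intervals of length $n$. On one of them the cost of $h$ is at most $r/n$. On that interval, use \eqref{swap} with $k=0$ and compare $u$ with the zero solution. Since $E$ is bounded, \eqref{key} and \eqref{G} show that on its last unit subinterval $[\tau,\tau+1]$
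\[
\|u(t)\|\le\kappa_n:=C\big(e^{-\lambda(n-1)}+\sqrt{r/n}\,\big).
\]
By (H1), if $n$ is large then $u$ touches neither wall during $[\tau,\tau+1]$.

Let $\chi(t)=\min\{1,(t-\tau)^+\}$ and $v=\chi u$. Then $v$ takes values in $E$, and
\[
Lv=f(v)+\sigma(v)k+\chi\eta-\chi\xi,\qquad k=\frac{\chi'u+\chi f(u)-f(v)+\chi\sigma(u)h}{\sigma(v)} .
\]
The measures $\chi\eta$ and $\chi\xi$ live on $\{t>\tau+1\}$, where $v=u$. They are therefore reflecting measures for $v$, and $v=u^k$. We have $k=0$ before $\tau$ and $k=h$ after $\tau+1$. In between, $|k|\le C(\kappa_n+|h|)$ by (F1), (F2) and (H). Thus
\[
I(k)\le r+C(\kappa_n^2+r/n)\le r+\delta
\]
once $n$ is large in terms of $r$ and $\delta$. As $v$ and $k$ vanish before time $S-T$, a time shift gives $u(S)=v(S)\in R_T(r+\delta)$.
\end{proof}

\begin{prop}\label{good}
The set $\{J\le r\}$ is compact for every $r\ge0$.
\end{prop}

\begin{proof}
For each $\delta>0$, Lemma \ref{time} provides $T_\delta$ such that
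\[
\{J\le r\}\subset\bigcup_{S>0}R_S(r+\delta)\subset R_{T_\delta}(r+2\delta)\subset\{J\le r+2\delta\}.
\]
So $\{J\le r\}=\bigcap_{\delta>0}R_{T_\delta}(r+2\delta)$, which is compact by Lemma \ref{comp}.
\end{proof}

\section{Statement of the large deviation principle}

For each $\eps>0$, let $\mu_\eps$ be an invariant probability measure of \eqref{spde} on $E$. Its uniqueness will not be used. The following is the main theorem of \cite{Z}.

\begin{theorem}\label{main}
Under the hypotheses of Section 2, the measures $\mu_\eps$ satisfy a large deviation principle on $E$ with the rate function $J$, whose level sets are compact. That is:
\begin{itemize}
\item[(i)] for every closed set $F\subset E$,
\[\limsup_{\eps\to0}\eps^2\log\mu_\eps(F)\le-\inf_FJ;\]
\item[(ii)] for every open set $O\subset E$,
\[\liminf_{\eps\to0}\eps^2\log\mu_\eps(O)\ge-\inf_OJ.\]
\end{itemize}
\end{theorem}

We deduce it from a quantitative statement, which does not require (F2).

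\begin{theorem}\label{laplace}
For every Lipschitz function $\phi:E\to\RR$ there is a constant $C_\phi$ such that, for all $\eps>0$,
\begin{equation}\label{lap}
\Big|-\eps^2\log\int_Ee^{-\phi/\eps^2}\,d\mu_\eps-\inf_E\,(J+\phi)\Big|\le C_\phi\,\eps .
\end{equation}
\end{theorem}

\section{Laplace integrals of the invariant measures}

We use the Bou\'e--Dupuis formula for the Brownian sheet. For $h\in L^2(Q_T)$, write $W^h(x,t)=W(x,t)+\int_0^t\!\int_0^xh(y,s)\,dy\,ds$.

\begin{theorem}[{\cite[Theorem 4]{BDM}}]\label{bd}
For every bounded Borel function $\Psi$ on $C(Q_T)$,
\[
-\log\EE\,e^{-\Psi(W)}=\inf_h\EE\big[I(h)+\Psi(W^h)\big],
\]
where $h$ ranges over the predictable fields with $I(h)<\infty$ almost surely.
\end{theorem}

Call a predictable field $h$ \emph{admissible} if $I(h)$ is bounded by a deterministic constant. The infimum may be restricted to admissible $h$: switch $h$ off when its cost reaches $n$, let $n\to\infty$, and use monotone and bounded convergence.

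\begin{proof}[Proof of Theorem \ref{laplace}]
Since $E$ is bounded, we may add a constant to $\phi$ and assume $0\le\phi\le N$. Set
\[
V_T=\inf_{h\in L^2(Q_T)}\big\{I(h)+\phi(u^h(T))\big\}.
\]
The choice $h=0$ gives $V_T\le N$, so only controls with $I(h)\le N$ matter in this infimum. By \eqref{J} and the monotonicity of $R_T(r)$, the numbers $V_T$ decrease to $\inf_E(J+\phi)$ as $T\to\infty$.

Fix $z\in E$, $\eps$ and $T$. For admissible $h$, let $U^h$ be the functional $u_\eps^z$ of Theorem \ref{wp} evaluated at $W^{h/\eps}$. Theorem \ref{bd}, with $\Psi=\eps^{-2}\phi(u_\eps^z(T))$, gives
\begin{equation}\label{rep}
\Lambda_T(z):=-\eps^2\log\EE\,e^{-\phi(u_\eps^z(T))/\eps^2}=\inf_{h\text{ admissible}}\EE\big[I(h)+\phi(U^h(T))\big].
\end{equation}
By Girsanov's theorem, $W^{h/\eps}$ is a Brownian sheet under an equivalent probability measure, so $U^h$ solves \eqref{spde} driven by $W^{h/\eps}$. In terms of $W$, this says that $U^h$ solves $(z,h,\eps Z_{U^h})$ almost surely. Apply Proposition \ref{stab}, path by path, to $U^h$ and $u^h$. On the event $\{I(h)\le N\}$ we obtain
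\begin{equation}\label{close}
\big|\phi(U^h(T))-\phi(u^h(T))\big|\le\Delta_h:=\mathrm{Lip}(\phi)\,Ce^{CN}\big(e^{-\lambda T}+\eps\,[Z_{U^h}]_T\big).
\end{equation}
By \eqref{noise}, $\EE\Delta_h\le\theta:=C_\phi(e^{-\lambda T}+\eps)$, where $C_\phi$ does not depend on $z,h,\eps,T$.

Taking deterministic $h$ with $I(h)\le N$ in \eqref{rep} gives $\Lambda_T(z)\le V_T+\theta$. Conversely, for every admissible $h$,
\[
I(h)+\phi(U^h(T))\ge V_T-\Delta_h\qquad\text{almost surely}.
\]
Indeed, on $\{I(h)\le N\}$ this follows from \eqref{close}, and on $\{I(h)>N\}$ it follows from $V_T\le N$. Taking expectations gives $\Lambda_T(z)\ge V_T-\theta$.

Thus $|\Lambda_T(z)-V_T|\le\theta$ for all $z\in E$. By invariance,
\[
\int_Ee^{-\phi/\eps^2}\,d\mu_\eps=\int_Ee^{-\Lambda_T(z)/\eps^2}\,\mu_\eps(dz),
\]
and therefore
\[
\Big|-\eps^2\log\int_Ee^{-\phi/\eps^2}\,d\mu_\eps-V_T\Big|\le C_\phi(e^{-\lambda T}+\eps).
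\]
Letting $T\to\infty$ proves \eqref{lap}.
\end{proof}

\section{Lower and upper bounds}

It remains to pass from Laplace integrals to sets. This step is standard; see \cite[Section 1.2]{DE}.

\begin{proof}[Proof of Theorem \ref{main}]
The level sets of $J$ are compact by Proposition \ref{good}.

\emph{Lower bound.} Let $z^*\in O$ with $J(z^*)<\infty$. Choose $N>J(z^*)$, and $\delta>0$ such that $O$ contains the open ball of $E$ with centre $z^*$ and radius $\delta$. Take $\phi(z)=N\min\{1,\|z-z^*\|/\delta\}$. Then $\phi=N$ outside $O$ and $\inf(J+\phi)\le J(z^*)$. By \eqref{lap},
\[
\mu_\eps(O)+e^{-N/\eps^2}\ge\int_Ee^{-\phi/\eps^2}\,d\mu_\eps\ge e^{-(J(z^*)+C_\phi\eps)/\eps^2}.
\]
Since $N>J(z^*)$, it follows that $\liminf_{\eps\to0}\eps^2\log\mu_\eps(O)\ge-J(z^*)$. This proves (ii).

\emph{Upper bound.} We may assume that $F\ne\emptyset$ and $\inf_FJ>0$. Let $0<N<\inf_FJ$. The compact set $\{J\le N\}$ does not meet the closed set $F$, so it lies at a distance $\delta>0$ from $F$. Take $\phi(z)=N\min\{1,\mathrm{dist}(z,F)/\delta\}$. Then $\phi=0$ on $F$ and $J+\phi\ge N$ on $E$. By \eqref{lap},
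\[
\mu_\eps(F)\le\int_Ee^{-\phi/\eps^2}\,d\mu_\eps\le e^{-(N-C_\phi\eps)/\eps^2}.
\]
Letting $\eps\to0$ and then $N\uparrow\inf_FJ$ proves (i).
\end{proof}

\appendix
\section{Well-posedness with Neumann boundary conditions}

Theorems \ref{wp} and \ref{obst} belong to the setting of \cite{Z}, where they are taken from the literature. The cited papers work with other boundary conditions, so we include the usual penalization argument in the Neumann case. It uses only \eqref{G} and Lemma \ref{max}.

\begin{proof}[Proof of Theorem \ref{obst}]
Let $u,\hat u$ be solutions for $v,\hat v$. Apply Lemma \ref{max} on $Q_t$ to $w=(u-v)-(\hat u-\hat v)-\|v-\hat v\|_t$. On $\{w>0\}$ we have $u>\hat u$, so $Lw\le0$ there. Hence $w\le0$. By symmetry, this gives the Lipschitz bound and uniqueness.

For existence, put $a=K_1-v$ and $b=K_2-v$. Let $\zeta_n$ solve the equation with Lipschitz nonlinearity
\[
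L\zeta_n=\eta_n-\xi_n,\qquad\zeta_n(0)=0,\qquad \eta_n=n(a-\zeta_n)^+,\quad\xi_n=n(\zeta_n-b)^+ .
\]
Polynomials in $t$ and $\cos\pi x$ are dense in $C(Q_T)$ and satisfy the Neumann condition. Given $\delta>0$, choose two of them with $a-\delta\le\tilde a\le a$ and $b\le\tilde b\le b+\delta$. Define $\tilde\zeta_n$ as above from $\tilde a,\tilde b$, and let $B=\|L\tilde a\|_T+\|L\tilde b\|_T$. Lemma \ref{max} applies to each of
\[
\pm(\zeta_n-\tilde\zeta_n)-\delta,\qquad\tilde\zeta_n-\tilde b-B/n,\qquad\tilde a-\tilde\zeta_n-B/n,
\]
so these functions are nonpositive. In particular $|L\tilde\zeta_n|\le B$, and $\{\tilde\zeta_n\}$ is relatively compact by \eqref{G}. As $\delta$ is arbitrary, $\{\zeta_n\}$ is totally bounded. A subsequence therefore converges uniformly to some $\zeta$, and $a\le\zeta\le b$.

Along this subsequence, the supports of $\eta_n$ and $\xi_n$ eventually lie in any given neighbourhoods of the disjoint compact sets $\{\zeta=a\}$ and $\{\zeta=b\}$. Test the equation for $\zeta_n$ against a polynomial in $t$ and $\cos\pi x$ that is at least $1$ near the first set and at most $-1$ near the second. This bounds the total masses of $\eta_n$ and $\xi_n$. Their weak limits $\eta,\xi$ along a further subsequence are reflecting measures for $u=\zeta+v$. Identity \eqref{weak} passes to the limit for $t=T$ and for all but countably many $t<T$, hence for all $t$ by right continuity.
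\end{proof}

Theorem \ref{wp} follows by Picard iteration for $u=\Gamma\big(\int_0^1G_t(\cdot,y)z(y)\,dy+Gf(u)+\eps Z_u\big)$, as in \cite{XZ,ZY}. That iteration uses only the Lipschitz property of $\Gamma$ and the usual heat kernel bounds, so it is unchanged for Neumann conditions.

\end{document}
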